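\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ZM}{\mathrm{ZM}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zappa-Sz\'ep products beyond finite alignment]{On Zappa-Sz\'ep products beyond finite alignment and Exel-Pardo algebras of arbitrary graphs}
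\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L55}
\keywords{Left cancellative small categories, Zappa-Sz\'ep products, Toeplitz algebras, Cuntz-Krieger algebras, self-similarity, Katsura's ideal}

\begin{abstract}
B\'edos, Kaliszewski, Quigg and Spielberg described the representations of the Zappa-Sz\'ep product of a finitely aligned left cancellative small category and a group by pairs of representations of the factors. We extend their theorem to all left cancellative small categories, for the largest class of representations of the category for which this is possible. It follows that the Toeplitz version of the theorem holds for all groups and cocycles exactly when the category is finitely aligned, while the Cuntz-Krieger version holds exactly under a strictly weaker condition, which we call tight alignment. We also determine when the Cuntz-Krieger algebra of an Exel-Pardo system is its Cuntz-Pimsner algebra, for any graph whose infinite receivers have amenable stabilizers.
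\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A category system $(\CC,G,\varphi)$ consists of a small category $\CC$, an action of a group $G$ on the set $\CC$, and a cocycle $\varphi$ recording how the action passes through products. B\'edos, Kaliszewski, Quigg and Spielberg \cite{BKQS} studied its Zappa-Sz\'ep product $\DD=\CC\rtimes^\varphi G$ when $\CC$ is left cancellative and finitely aligned. Their main result \cite[Theorem~5.2 and Corollary~5.5]{BKQS} concerns pairs $(T,U)$, where $T$ is a nondegenerate representation of $\CC$, $U$ is a unitary representation of $G$, and $U_gT_\alpha=T_{g\alpha}U_{\varphi(g,\alpha)}$. It states that the formula $(T\times U)_{(\alpha,g)}=T_\alpha U_g$ identifies these pairs with the nondegenerate representations of $\DD$, and that $T\times U$ is covariant exactly when $T$ is. There is an earlier theorem of this kind for right LCM monoids \cite{BRRW}, and later work has replaced $G$ by a groupoid and added twists \cite{OP,MSi,KM}. To our knowledge, finite alignment has remained a standing hypothesis for general cocycles. On the other hand, Spielberg \cite{Spi} defined the Toeplitz algebra $\TT(\CC)$ and the Cuntz-Krieger algebra $\OO(\CC)$ without it, and it fails for examples as basic as the $ax+b$ monoids of rings of algebraic integers with nontrivial class group. Our purpose is to find out exactly how much of the theorem survives.

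In Section~\ref{C-alg} we introduce two notions. A representation $T$ of $\CC$ on a Hilbert space is \emph{aligned} if $T_\alpha T_\alpha^*T_\beta T_\beta^*$ is always the supremum of the projections $T_\gamma T_\gamma^*$ with $\gamma\in\alpha\CC\cap\beta\CC$. The category $\CC$ is \emph{tightly aligned} if every $\alpha\CC\cap\beta\CC$ has a finite exhaustive subset. This class contains the finitely aligned categories, the left reversible monoids, and the $ax+b$ monoids just mentioned. For tightly aligned $\CC$ we present $\OO(\CC)$ by three relations that involve no constructible ideals (Theorem~\ref{presentation}), extending \cite[Theorem~10.15]{Spi}. For presentations in terms of constructible ideals see \cite{Spi,NS,Sch}. The idea of imposing covariance through infinite joins in $\BB(H)$, and the observation that this need not be a $C^*$-algebraic condition, come from the work of Fowler and Raeburn on product systems \cite{FR,Fow}.

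Our main result (Theorem~\ref{main}) has three parts, and $\CC$ is an arbitrary left cancellative small category in the first two. First, the correspondence $(T,U)\mapsto T\times U$ holds for all aligned representations. Second, it holds for no other $T$: if $T$ is not aligned, there are $G$, $\varphi$ and $U$ for which $T\times U$ is not a representation. Third, when $\CC$ is tightly aligned, the correspondence holds for all covariant representations in $C^*$-algebras. For finitely aligned $\CC$ the first and third parts are the theorem of \cite{BKQS}. We deduce that the Toeplitz version of that theorem is true for every system over $\CC$ if and only if $\CC$ is finitely aligned, and that the Cuntz-Krieger version is true for every system over $\CC$ if and only if $\CC$ is tightly aligned (Corollary~\ref{sharp}). For an individual system less may be needed: both versions are true over any $\CC$ if the maps $\varphi(\cdot,\alpha)$ are bijective (Proposition~\ref{bijective}).

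In Section~\ref{EP} we turn to the main application in \cite{BKQS}. For an Exel-Pardo system $(E,G,\varphi)$ \cite{EP,BKQ} with $E$ row-finite, it compares $\OO(E^*\rtimes^\varphi G)$ with the Cuntz-Pimsner algebra of a correspondence $Y^\varphi$. For arbitrary $E$ the first algebra is known to be a \emph{relative} Cuntz-Pimsner algebra of $Y^\varphi$ \cite{MSt,KM}, but the relation with Katsura's ideal has been unclear, cf.~\cite[Remark~9.5]{Mey}. Theorem~\ref{EP thm} gives necessary and sufficient conditions for the two algebras to coincide, in terms of the subgroups that strongly fix an edge. It covers all groups when $E$ is row-finite, and all graphs when $G$ is amenable. One of the conditions can fail for finite graphs, so it has to be added to the isomorphism statement in \cite[Corollary~6.8]{BKQS}. We do not obtain a criterion when an infinite receiver has a nonamenable stabilizer. That case involves the failure of the full Hao-Ng isomorphism, recently established by Dor-On and Thompson \cite{DT} and by Mukohara and Suzuki \cite{MSu}.

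\section{Preliminaries}\label{prelim}

We follow the conventions of \cite{BKQS}. Throughout, $\CC$ is a left cancellative small category, not necessarily countable.

\subsection*{Small categories}
The vertex set $\CC^0$ is identified with the set of identity morphisms, and $\alpha\beta$ is defined when $s(\alpha)=r(\beta)$. A \emph{right ideal} is a possibly empty set $X\subseteq\CC$ with $X\CC\subseteq X$. For $\alpha\in\CC$ we then have the right ideals
\[
\alpha X=\{\alpha\beta:\beta\in X\cap s(\alpha)\CC\},\qquad
\alpha\inv X=\{\beta\in s(\alpha)\CC:\alpha\beta\in X\},
\]
and $\alpha(\alpha\inv X)=\alpha\CC\cap X$. Recall that $\CC$ is \emph{finitely aligned} if every $\alpha\CC\cap\beta\CC$ equals $F\CC$ for some finite set $F$.

\subsection*{Zigzag maps}
Let $\tau_\alpha\colon s(\alpha)\CC\to\alpha\CC$ be the bijection $\beta\mapsto\alpha\beta$, and let $\sigma_\alpha$ be its inverse. These maps and the empty map generate an inverse semigroup $\ZM(\CC)$ of partial bijections of $\CC$. The domains of its elements are the \emph{constructible ideals}. They include the sets $\alpha\CC$ and are closed under finite intersections, and the idempotents of $\ZM(\CC)$ are the maps $\id_X$ with $X$ constructible. For $f\in\ZM(\CC)$ we have
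\begin{equation}\label{domains}
\dom(f\tau_\alpha)=\alpha\inv\dom f,\qquad \dom(f\sigma_\alpha)=\alpha\dom f.
\end{equation}

\subsection*{Tight alignment}

\begin{defn}
A subset $F$ of a right ideal $X$ is \emph{exhaustive in $X$} if $\gamma\CC\cap F\CC\ne\varnothing$ for every $\gamma\in X$. We call $\CC$ \emph{tightly aligned} if for all $\alpha,\beta\in\CC$ the ideal $\alpha\CC\cap\beta\CC$ has a finite exhaustive subset.
\end{defn}

Since $F$ is exhaustive in $F\CC$, finite alignment implies tight alignment.

\begin{lem}\label{exhaust}
Let $\CC$ be tightly aligned. If a right ideal $X$ has a finite exhaustive subset, then so do $\alpha X$ and $\alpha\inv X$ for every $\alpha\in\CC$. In particular, every constructible ideal has one.
\end{lem}

\begin{proof}
Let $F$ be finite and exhaustive in $X$. Then $F\cap s(\alpha)\CC$ is exhaustive in $X\cap s(\alpha)\CC$, so its image under $\tau_\alpha$ is exhaustive in $\alpha X$.

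For $\delta\in F$ choose a finite exhaustive subset $F_\delta$ of $\alpha\CC\cap\delta\CC$. Put $F'=\bigcup_{\delta\in F}\sigma_\alpha(F_\delta)\subseteq\alpha\inv X$. Given $\gamma\in\alpha\inv X$, there are $\delta\in F$ and $\varepsilon$ with $\alpha\gamma\varepsilon\in\alpha\CC\cap\delta\CC$. Then $\alpha\gamma\varepsilon\CC$ meets $F_\delta\CC$, and cancelling $\alpha$ shows that $\gamma\CC$ meets $F'\CC$. The last statement follows from \eqref{domains} by induction.
\end{proof}

\begin{ex}\label{examples}
a) A left cancellative monoid is \emph{left reversible} if any two principal right ideals meet. Such a monoid is tightly aligned, as each element of a right ideal is exhaustive in it. The additive monoid $P=\{0\}\cup[1,\infty)$ is left reversible but not finitely aligned: $(1+P)\cap(\frac32+P)=[\frac52,\infty)$, and a principal ideal contained in this set has at most one point in $[\frac52,\frac72)$.

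b) Let $R$ be the ring of integers of a number field, and let $P=R\times(R\setminus\{0\})$ with $(b,a)(d,c)=(b+ad,ac)$. A nonempty intersection $(b,a)P\cap(d,c)P$ has the form $(x+I)\times(I\setminus\{0\})$ with $I=aR\cap cR$. Fix a nonzero $m\in I$ and representatives $y_1,\dots,y_k$ of the cosets of $mR$ in $x+I$. If $(y,n)$ is in the intersection and $y\in y_i+mR$, then $(y,nm)\in(y,n)P\cap(y_i,m)P$. So the elements $(y_i,m)$ are exhaustive, and $P$ is tightly aligned. If the class group is nontrivial, we can choose $a,c$ so that $I=ac(aR+cR)\inv$ is not principal. By the Chinese remainder theorem $I$ is not a finite union of smaller ideals, so $P$ is not finitely aligned.

c) The $2$-graph with four vertices, edges $\alpha,\beta,\gamma_i,\delta_i$ and squares $\alpha\gamma_i=\beta\delta_i$ for $i\ge1$ is not tightly aligned.
\end{ex}

\section{$C^*$-algebras}\label{C-alg}

\begin{defn}\label{rep}
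A \emph{representation} of $\CC$ in a $C^*$-algebra $B$ is a map $T\colon\CC\to B$ with the following two properties. There is a (necessarily unique) multiplicative map $\pi\colon\ZM(\CC)\to B$ with $\pi(\tau_\alpha)=T_\alpha$, taking inverses to adjoints and the empty map to $0$. The commuting projections $p_X=\pi(\id_X)$ satisfy
\begin{equation}\label{join}
p_X=p_{X_1}\vee\dots\vee p_{X_n}
\end{equation}
whenever $X,X_1,\dots,X_n$ are constructible and $X=\bigcup_iX_i$. We say that $T$ is \emph{covariant} if \eqref{join} holds whenever $\bigcup_iX_i$ is an exhaustive subset of $X$. The universal $C^*$-algebras for representations and for covariant representations are denoted by $\TT(\CC)$ and $\OO(\CC)$.
\end{defn}

These are Spielberg's relations \cite[Sections~9 and~10]{Spi}, and $\OO(\CC)$ is Exel's tight $C^*$-algebra of $\ZM(\CC)$; see \cite{Exe,DM} and \cite[Section~7]{BKQS}. For finitely aligned $\CC$ the definition agrees with \cite[Definition~3.1]{BKQS}, as the results below confirm.

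We shall use two standard representations. The regular representation on $\ell^2(\CC)$ is induced by the maps $\tau_\alpha$, and there $p_X$ is the projection onto $\ell^2(X)$. The semigroup $\ZM(\CC)$ also acts by partial bijections on the set of ultrafilters in the semilattice of constructible ideals. If $\bigcup_iX_i$ is exhaustive in $X$, an ultrafilter containing $X$ contains some $X_i$, so the induced representation is covariant \cite[Section~12]{Exe}. As each nonempty $X$ belongs to an ultrafilter, all generators of $\OO(\CC)$ are nonzero.

Every representation satisfies $T_\alpha T_\alpha^*=p_{\alpha\CC}$ and
\begin{equation}\label{basic}
T_\alpha^*T_\alpha=T_{s(\alpha)},\qquad T_\alpha T_\beta=T_{\alpha\beta}\quad\text{if }s(\alpha)=r(\beta).
\end{equation}
For any map $T\colon\CC\to\BB(H)$ satisfying \eqref{basic}, the $T_v$ with $v\in\CC^0$ are projections and the $T_\alpha$ are partial isometries. For $X\subseteq\CC$ we put
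\[
q_X=\bigvee_{\gamma\in X}T_\gamma T_\gamma^*\in\BB(H).
\]
Note that $q_{X\CC}=q_X$, so that $q_{\alpha\CC}=T_\alpha T_\alpha^*$.

\begin{defn}
A map $T\colon\CC\to\BB(H)$ is \emph{aligned} if it satisfies \eqref{basic} and
\begin{equation}\label{aligned}
T_\alpha T_\alpha^*T_\beta T_\beta^*=q_{\alpha\CC\cap\beta\CC}\quad\text{for all }\alpha,\beta\in\CC.
\end{equation}
\end{defn}

\begin{prop}\label{aligned rep}
An aligned map $T$ is a representation of $\CC$ in $C^*(T)$, and $p_X=q_X$ for every constructible ideal $X$.
\end{prop}

\begin{proof}
By \eqref{aligned} the projections $q_{\alpha\CC}$ commute. Hence, for every right ideal $X$,
\[
q_{\alpha\CC}\,q_X=\bigvee_{\beta\in X}q_{\alpha\CC}\,q_{\beta\CC}=q_{\alpha\CC\cap X}.
\]
If $Y\subseteq s(\alpha)\CC$, then $T_\alpha$ maps $q_YH$ isometrically onto $q_{\alpha Y}H$. Taking $Y=s(\alpha)\CC\cap X$ and $Y=\alpha\inv X$, we get
\begin{equation}\label{conj}
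T_\alpha q_XT_\alpha^*=q_{\alpha X},\qquad T_\alpha^*q_XT_\alpha=q_{\alpha\inv X}.
\end{equation}

Let $f$ be a product of maps $\tau_\alpha$ and $\sigma_\alpha$, and let $W$ be the corresponding product of operators $T_\alpha$ and $T_\alpha^*$. Then
\[
W^*W=q_{\dom f},\qquad WT_\gamma=T_{f(\gamma)}\quad\text{for }\gamma\in\dom f.
\]
Indeed, both formulas hold for a single factor by \eqref{basic}. The second passes to products, and the first does so by \eqref{domains} and \eqref{conj}. The two formulas show that $W$ depends only on the map $f$, and that $W=0$ if $f$ is empty. So $\pi(f)=W$ is well defined, multiplicative, and takes inverses to adjoints. Finally $p_{\dom f}=W^*W=q_{\dom f}$, and $X\mapsto q_X$ takes unions to joins.
\end{proof}

\begin{thm}\label{presentation}
Let $\CC$ be tightly aligned, let $B\subseteq\BB(H)$ be a $C^*$-algebra, and let $T\colon\CC\to B$ satisfy \eqref{basic}. The following are equivalent:
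\begin{enumerate}
\item $T$ is a covariant representation;
\item for all $\alpha,\beta\in\CC$ and every finite exhaustive subset $F$ of $\alpha\CC\cap\beta\CC$,
\begin{equation}\label{CK}
T_\alpha T_\alpha^*T_\beta T_\beta^*=\bigvee_{\gamma\in F}T_\gamma T_\gamma^*;
\end{equation}
\item $T$ is aligned, and $T_v=q_F$ for every $v\in\CC^0$ and every finite exhaustive subset $F$ of $v\CC$.
\end{enumerate}
Thus $\OO(\CC)$ is the universal $C^*$-algebra for the relations \eqref{basic} and \eqref{CK}.
\end{thm}

\begin{proof}
For (i)$\Rightarrow$(ii), apply \eqref{join} to $X=\alpha\CC\cap\beta\CC$ and the ideals $\gamma\CC$, $\gamma\in F$.

Assume (ii). Given $\alpha$ and $\beta$, choose $F$ as in (ii). The product $q_{\alpha\CC}q_{\beta\CC}=q_F$ is a projection, so
\[
q_F\le q_{\alpha\CC\cap\beta\CC}\le q_{\alpha\CC}\wedge q_{\beta\CC}=q_F.
\]
Hence $T$ is aligned. The rest of (iii) is the case $\alpha=\beta=v$ of \eqref{CK}.

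Assume (iii). By Proposition~\ref{aligned rep}, $T$ is a representation with $p_X=q_X$. We claim that $q_X=q_F$ whenever $F$ is finite and exhaustive in a right ideal $X$. Let $\alpha\in X$. The right ideal $\alpha\inv(F\CC)$ is exhaustive in $s(\alpha)\CC$, and by Lemma~\ref{exhaust} it has a finite exhaustive subset $F'$. Then $F'$ is exhaustive in $s(\alpha)\CC$, so
\[
T_\alpha T_\alpha^*=T_\alpha q_{F'}T_\alpha^*=q_{\alpha F'}\le q_F.
\]
This proves the claim. Now let $X,X_1,\dots,X_n$ be constructible with $\bigcup_iX_i$ exhaustive in $X$. By Lemma~\ref{exhaust} each $X_i$ has a finite exhaustive subset $F_i$, and $F=\bigcup_iF_i$ is exhaustive in $X$. Therefore $p_X=q_F=\bigvee_iq_{F_i}=\bigvee_ip_{X_i}$.
\end{proof}

A representation $T$ on a Hilbert space is \emph{nondegenerate} if the pairwise orthogonal projections $T_v$, $v\in\CC^0$, sum strongly to $1$.

\begin{thm}\label{all aligned}
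Let $\CC$ be a left cancellative small category.
\begin{enumerate}
\item All nondegenerate Hilbert space representations of $\CC$ are aligned if and only if $\CC$ is finitely aligned.
\item All nondegenerate covariant Hilbert space representations of $\CC$ are aligned if and only if $\CC$ is tightly aligned.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency follows from \eqref{join} in case (i) and from Theorem~\ref{presentation} in case (ii).

For necessity, let $A=\TT(\CC)$ in case (i) and $A=\OO(\CC)$ in case (ii), with universal representation $t$. Let $X=\alpha\CC\cap\beta\CC$ violate the condition in question. For finite $F\subseteq X$ put
\[
d_F=p_X-\bigvee_{\gamma\in F}t_\gamma t_\gamma^*\in A.
\]
These projections decrease as $F$ grows, and they are nonzero. In case (i), this is because the regular representation sends $d_F$ to the projection onto $\ell^2(X\setminus F\CC)$. In case (ii), there is $\delta\in X$ with $\delta\CC\cap F\CC=\varnothing$, and $d_F\ge t_\delta t_\delta^*\ne0$.

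By weak* compactness of the set of positive contractive functionals, there is a state $\omega$ of $A$ with $\omega(d_F)=1$ for all $F$. In its GNS representation the cyclic vector is fixed by $p_X$ and annihilated by $q_X$. So \eqref{aligned} fails there.
\end{proof}

\section{Cocycles and Zappa-Sz\'ep products}\label{cocycles}

Let a group $G$ act on the set $\CC$ with $r(g\alpha)=gr(\alpha)$ and $s(g\alpha)=gs(\alpha)$, and let $\varphi\colon G\times\CC\to G$ satisfy $\varphi(gh,\alpha)=\varphi(g,h\alpha)\varphi(h,\alpha)$. Following \cite[Definition~4.1]{BKQS}, $(\CC,G,\varphi)$ is a \emph{category system} if
\begin{align*}
\varphi(g,v)&=g,&\varphi(g,\alpha)s(\alpha)&=gs(\alpha),\\
g(\alpha\beta)&=(g\alpha)(\varphi(g,\alpha)\beta),&\varphi(g,\alpha\beta)&=\varphi(\varphi(g,\alpha),\beta)
\end{align*}
for $g\in G$, $v\in\CC^0$ and composable $\alpha,\beta$. Its \emph{Zappa-Sz\'ep product} $\DD=\CC\rtimes^\varphi G$ is the set $\CC\times G$ with $r(\alpha,g)=(r(\alpha),1)$, $s(\alpha,g)=(g\inv s(\alpha),1)$ and
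\[
(\alpha,g)(\beta,h)=\bigl(\alpha(g\beta),\varphi(g,\beta)h\bigr).
\]
By \cite[Propositions~4.6 and~4.13(i)]{BKQS}, which do not use finite alignment, $\DD$ is a left cancellative small category and
\begin{equation}\label{ideals}
(\alpha,g)\DD\cap(\beta,h)\DD=(\alpha\CC\cap\beta\CC)\times G.
\end{equation}

\begin{lem}\label{transfer}
Let $(\CC,G,\varphi)$ be a category system.
\begin{enumerate}
\item For a right ideal $X$ of $\CC$, a subset of $X\times G$ is exhaustive in $X\times G$ if and only if its projection to $\CC$ is exhaustive in $X$. In particular, $\DD$ is tightly aligned if and only if $\CC$ is.
\item The map $f\mapsto\hat f=f\times\id_G$ is a homomorphism $\ZM(\CC)\to\ZM(\DD)$ with $\hat\tau_\alpha=\tau_{(\alpha,1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{ideals}. Part (ii) holds because $\varphi(1,\beta)=1$, so that $(\alpha,1)(\beta,h)=(\alpha\beta,h)$.
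\end{proof}

The following systems will provide all our counterexamples. Their feature is an element whose cocycle becomes trivial on a prescribed right ideal.

\begin{ex}\label{test}
Let $v\in\CC^0$, and let $X\subseteq v\CC$ be a right ideal with $v\notin X$. Let $K$ be a set disjoint from $\CC$, of cardinality $\max(|\CC|,\aleph_0)$. For $w\in\CC^0$ let $V_w$ be the vector space over the field with two elements having the basis
\[
\{e_\gamma:\gamma\in v\CC w\setminus X\}\cup\{e_k:k\in K\},
\]
and put $e_\gamma=0$ for $\gamma\in X$. For $\delta\in\CC$ define a linear map $\rho_\delta\colon V_{r(\delta)}\to V_{s(\delta)}$ by $\rho_\delta(e_\gamma)=e_{\gamma\delta}$ and $\rho_\delta(e_k)=e_k$. The first formula is also true for $\gamma\in X$, because $X$ is a right ideal. Hence $\rho_{\delta\varepsilon}=\rho_\varepsilon\circ\rho_\delta$, and $\rho_w$ is the identity for $w\in\CC^0$.

Let $G$ be the additive group of $V_v$, acting trivially on $\CC$. All the spaces $V_w$ have dimension $|K|$, so we can choose isomorphisms $\theta_w\colon G\to V_w$ with $\theta_v=\id$. Put
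\[
\varphi(g,\delta)=\theta_{s(\delta)}\inv\rho_\delta\,\theta_{r(\delta)}(g).
\]
Each $\varphi(\cdot,\delta)$ is a homomorphism, which for a trivial action is the cocycle identity. We also have $\varphi(g,w)=g$ and $\varphi(g,\delta\varepsilon)=\varphi(\varphi(g,\delta),\varepsilon)$. So $(\CC,G,\varphi)$ is a category system, and $\varphi(e_v,\gamma)$ is the identity of $G$ for every $\gamma\in X$.
\end{ex}

\section{Representations of Zappa-Sz\'ep products}\label{ZS}

A representation $T$ in a $C^*$-algebra $B$ is \emph{nondegenerate} if $\sum_{v\in\CC^0}T_v$ converges strictly to $1$ in $M(B)$.

\begin{defn}
A \emph{representation} of a category system $(\CC,G,\varphi)$ in $B$ is a nondegenerate representation $T\colon\CC\to B$ together with a unitary representation $U\colon G\to M(B)$ such that
\begin{equation}\label{pair}
U_gT_\alpha=T_{g\alpha}U_{\varphi(g,\alpha)}\quad\text{for all }g\in G,\ \alpha\in\CC.
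\end{equation}
We call $(T,U)$ \emph{covariant} if $T$ is, and we define $T\times U\colon\DD\to B$ by $(T\times U)_{(\alpha,g)}=T_\alpha U_g$.
\end{defn}

Representations on a Hilbert space $H$ are defined in the same way, using strong convergence. They are a special case of the above: take for $B$ the closed span of the spaces $T_v\BB(H)T_w$, and note that $U_g\in M(B)$ because $U_gT_v=T_{gv}U_g$.

The next lemma isolates the part of the proof of \cite[Theorem~5.2]{BKQS} that needs no alignment.

\begin{lem}\label{formal}
Let $(\CC,G,\varphi)$ be a category system.
\begin{enumerate}
\item If $(T,U)$ is a representation of the system, then $R=T\times U$ satisfies \eqref{basic} for $\DD$, and $R_{(\alpha,g)}R_{(\alpha,g)}^*=T_\alpha T_\alpha^*$.
\item Every nondegenerate representation $R$ of $\DD$ equals $T\times U$ for a unique representation $(T,U)$ of the system. If $R$ is covariant, then so is $T$.
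\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $R_{(\alpha,g)}^*R_{(\alpha,g)}=U_g^*T_{s(\alpha)}U_g=T_{g\inv s(\alpha)}=R_{s(\alpha,g)}$. For a composable pair,
\[
R_{(\alpha,g)}R_{(\beta,h)}=T_\alpha T_{g\beta}U_{\varphi(g,\beta)h}=R_{(\alpha,g)(\beta,h)}.
\]
The last assertion holds because $U_g$ is unitary.

(ii) By Lemma~\ref{transfer}, $T_\alpha=R_{(\alpha,1)}$ is a nondegenerate representation of $\CC$, and it is covariant if $R$ is. The partial isometry $R_{(v,g)}$ has initial projection $T_{g\inv v}$. Its final projection is $T_v$, since $(v,g)\DD=(v,1)\DD$. So the finite partial sums of $\sum_vR_{(v,g)}$ are contractions, and they are eventually constant after multiplication by a fixed $T_w$ on either side. By nondegeneracy the series converges strictly to a unitary $U_g$. We compute
\begin{align*}
T_\alpha U_g&=R_{(\alpha,1)}R_{(s(\alpha),g)}=R_{(\alpha,g)},\\
U_gT_\alpha&=R_{(gr(\alpha),g)}R_{(\alpha,1)}=R_{(g\alpha,\varphi(g,\alpha))},\\
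U_gU_hT_w&=R_{(ghw,g)}R_{(hw,h)}=R_{(ghw,gh)}=U_{gh}T_w.
\end{align*}
Thus $(T,U)$ is a representation of the system and $R=T\times U$. It is unique because $T_\alpha=R_{(\alpha,1)}$ and $T_vU_g=R_{(v,g)}$ are forced.
\end{proof}

What is at issue, then, is whether $T\times U$ is a representation of $\DD$.

\begin{thm}\label{main}
Let $\CC$ be a left cancellative small category.
\begin{enumerate}
\item For every category system $(\CC,G,\varphi)$ and Hilbert space $H$, the map $(T,U)\mapsto T\times U$ is a bijection from the representations of the system on $H$ with $T$ aligned onto the nondegenerate aligned representations of $\DD$ on $H$.
\item Let $T$ be a nondegenerate representation of $\CC$ on $H$ that is not aligned. Then there are a category system $(\CC,G,\varphi)$ and a representation $(T,U)$ of it on $H$ such that $T\times U$ is not a representation of $\DD$. One can take $G$ to be an elementary abelian $2$-group acting trivially, and countable if $\CC$ is.
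\item Suppose that $\CC$ is tightly aligned. For every category system $(\CC,G,\varphi)$ and $C^*$-algebra $B$, the map $(T,U)\mapsto T\times U$ is a bijection from the covariant representations of the system in $B$ onto the nondegenerate covariant representations of $\DD$ in $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $(T,U)$ be a representation of the system and $R=T\times U$. By Lemma~\ref{formal}(i), the join of the final projections of $R$ over $X\times G$ is $q_X$ for every $X\subseteq\CC$. In view of \eqref{ideals}, equation \eqref{aligned} for $R$ at $(\alpha,g),(\beta,h)$ is the same as \eqref{aligned} for $T$ at $\alpha,\beta$. So $R$ is aligned if and only if $T$ is. In that case $R$ is a representation by Proposition~\ref{aligned rep}, and it is nondegenerate since $R_{(v,1)}=T_v$. Bijectivity follows from Lemma~\ref{formal}(ii).

(ii) Choose $\alpha,\beta$ for which \eqref{aligned} fails, and put $X=\alpha\CC\cap\beta\CC$. Then
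\[
z=p_X-q_X
\]
is a nonzero projection. In particular $X$ is nonempty and is contained in $v\CC$, where $v=r(\alpha)$. Also $v\notin X$, since otherwise $q_X=T_v=p_X$. Let $(\CC,G,\varphi)$ be the system of Example~\ref{test} for this $v$ and $X$.

The projection $z$ lies in the abelian von Neumann algebra $\mathcal A$ generated by the $p_Y$ with $Y$ constructible. For $\gamma\in\CC$ the map $a\mapsto T_\gamma^*aT_\gamma$ is a normal $*$-homomorphism on $\mathcal A$, because $T_\gamma T_\gamma^*\in\mathcal A$. It sends $p_Y$ to $p_{\gamma\inv Y}$, so it maps $\mathcal A$ into itself. Hence
\[
z_\gamma=T_\gamma^*zT_\gamma\qquad(\gamma\in v\CC)
\]
are projections in $\mathcal A$ with $z_\gamma\le T_{s(\gamma)}$. We have $z_v=z$, and $z_\gamma=0$ for $\gamma\in X$. If $r(\delta)=s(\gamma)$, then
\begin{equation}\label{z}
z_\gamma T_\delta=T_\delta T_\delta^*z_\gamma T_\delta=T_\delta z_{\gamma\delta}.
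\end{equation}

For $w\in\CC^0$ the operators $T_w-2z_\gamma$, $\gamma\in v\CC w$, are commuting self-adjoint unitaries on $T_wH$. So there is a unitary representation $U^w$ of $V_w$ on $T_wH$ with
\[
U^w(e_\gamma)=T_w-2z_\gamma,\qquad U^w(e_k)=T_w.
\]
The first formula is also true for $\gamma\in X$. By \eqref{z}, the identity $U^{r(\delta)}(x)T_\delta=T_\delta U^{s(\delta)}(\rho_\delta x)$ holds for basis vectors $x$, hence for all $x\in V_{r(\delta)}$. It follows that $U_g=\bigoplus_wU^w(\theta_wg)$ is a unitary representation of $G$ on $H$ satisfying \eqref{pair}.

Let $g=e_v$. As $\varphi(g,\gamma)$ is the identity for $\gamma\in X$, the map $\tau_{(v,g)}$ fixes every point of $X\times G=(\alpha,1)\DD\cap(\beta,1)\DD$. Thus $\tau_{(v,g)}\,\id_{X\times G}=\id_{X\times G}$ in $\ZM(\DD)$. If $T\times U$ were a representation, it would send $\id_{X\times G}$ to $T_\alpha T_\alpha^*T_\beta T_\beta^*=p_X$, and we would get $T_vU_gp_X=p_X$. But
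\[
T_vU_gp_X=(T_v-2z)p_X=p_X-2z\ne p_X.
\]

(iii) By Lemma~\ref{transfer}(i), $\DD$ is tightly aligned, so Theorem~\ref{presentation} applies to both $\CC$ and $\DD$. Let $(T,U)$ be covariant, and let $F$ be finite and exhaustive in $(\alpha,g)\DD\cap(\beta,h)\DD$. The projection $F'$ of $F$ to $\CC$ is exhaustive in $\alpha\CC\cap\beta\CC$. By Lemma~\ref{formal}(i), relation \eqref{CK} for $T\times U$ and $F$ is the same as \eqref{CK} for $T$ and $F'$. Hence $T\times U$ is a covariant representation. Bijectivity again follows from Lemma~\ref{formal}(ii).
\end{proof}

\begin{cor}\label{sharp}
Let $\CC$ be a left cancellative small category.
\begin{enumerate}
\item $\CC$ is finitely aligned if and only if $T\times U$ is a representation of $\DD$ for every representation $(T,U)$ of every category system over $\CC$.
\item $\CC$ is tightly aligned if and only if $T\times U$ is a representation of $\DD$ for every covariant representation $(T,U)$ of every category system over $\CC$. In that case $T\times U$ is covariant, and $\OO(\DD)$ is universal for covariant representations of the system.
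\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems~\ref{all aligned} and~\ref{main}, after representing the target $C^*$-algebra faithfully and nondegenerately on a Hilbert space.
\end{proof}

The quantifier over all systems cannot be omitted, as the next result shows.

\begin{prop}\label{bijective}
Let $(\CC,G,\varphi)$ be a category system such that $\varphi(\cdot,\alpha)\colon G\to G$ is bijective for every $\alpha\in\CC$. Then $(T,U)\mapsto T\times U$ is a bijection from the representations of the system in $B$ onto the nondegenerate representations of $\DD$ in $B$, and $T\times U$ is covariant if and only if $T$ is.
\end{prop}

\begin{proof}
The formula $\ell_g(\beta,h)=(g\beta,\varphi(g,\beta)h)$ defines an action of $G$ on the set $\DD$, and $\tau_{(\alpha,g)}=\hat\tau_\alpha\ell_g$. Writing $k=\varphi(g,\alpha)$, we have
\begin{align*}
\ell_g\hat\tau_\alpha&=\hat\tau_{g\alpha}\ell_k,&\ell_k\hat\sigma_\alpha&=\hat\sigma_{g\alpha}\ell_g,\\
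U_gT_\alpha&=T_{g\alpha}U_k,&U_kT_\alpha^*&=T_{g\alpha}^*U_g.
\end{align*}
For fixed $\alpha$, every $k\in G$ occurs here. So, with $\pi$ as in Definition~\ref{rep}, the set of pairs $(\hat f\ell_g,\pi(f)U_g)$ with $f\in\ZM(\CC)$ and $g\in G$ is closed under products and under the operation (inverse, adjoint). It contains each $(\tau_{(\alpha,g)},T_\alpha U_g)$.

Suppose that $\hat f_1\ell_{g_1}=\hat f_2\ell_{g_2}$. If this map is empty, then so are $f_1$ and $f_2$. Otherwise, evaluating at a point $(\beta,h)$ of its domain gives $\varphi(g_1,\beta)=\varphi(g_2,\beta)$, so $g_1=g_2$ and $f_1=f_2$. Hence $\Pi(\hat f\ell_g)=\pi(f)U_g$ is well defined on $\ZM(\DD)$, and it has the first property in Definition~\ref{rep}.

If $\hat f\ell_g$ is a nonempty idempotent, then $\varphi(g,\beta)=1$ for some $\beta$, so $g=1$ and $f$ is idempotent. Thus the constructible ideals of $\DD$ are the sets $X\times G$ with $X$ constructible in $\CC$, and $\Pi(\id_{X\times G})=p_X$. By Lemma~\ref{transfer}(i), the relations \eqref{join} for $T\times U$ are the same as those for $T$, in both the general and the covariant case. Now apply Lemma~\ref{formal}(ii).
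\end{proof}

\begin{rem}
Taking $\varphi(g,\alpha)=g$ and comparing universal properties, we get $\TT(\DD)\cong\TT(\CC)\rtimes G$ and $\OO(\DD)\cong\OO(\CC)\rtimes G$ for every action of $G$ by automorphisms of a left cancellative small category $\CC$. This removes finite alignment from \cite[Remarks~5.3~c) and~5.6~c)]{BKQS}.
\end{rem}

\section{Application to Exel-Pardo systems}\label{EP}

Let $(E,G,\varphi)$ be an Exel-Pardo system. That is, $G$ acts by automorphisms on a directed graph $E$, and $\varphi\colon G\times E^1\to G$ is a cocycle with $\varphi(g,e)s(e)=gs(e)$. These data extend to a category system on the path category $E^*$, and we put $\DD=E^*\rtimes^\varphi G$. Write $\Omega_v=r\inv(v)\subseteq E^1$. A vertex $v$ is a \emph{source}, \emph{regular}, or an \emph{infinite receiver} according as $\Omega_v$ is empty, finite and nonempty, or infinite.

Let $B=c_0(E^0)\rtimes G$ be the full crossed product, generated by the elements $\delta_vu_g$. The correspondence $Y=Y^\varphi$ of \cite{BKQ} is the Hilbert $B$-module $\bigoplus_{e\in E^1}\xi_eB$ with $\langle\xi_e,\xi_e\rangle=\delta_{s(e)}$, with the left action given by
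\[
\delta_{r(e)}\xi_e=\xi_e,\qquad u_g\xi_e=\xi_{ge}u_{\varphi(g,e)}.
\]
As in \cite{BKQ}, $\OO_Y$ is Katsura's algebra \cite{Kat}. It is the relative Cuntz-Pimsner algebra for the largest ideal $J_Y$ of $B$ that the left action maps injectively into $\KK(Y)$.

For every $E$ there is a canonical isomorphism $\TT(\DD)\cong\TT_Y$ \cite[Corollary~6.5]{BKQS}. Covariance for $E^*$ amounts to the Cuntz-Krieger relations at the regular vertices. So $\OO(\DD)$ is the relative Cuntz-Pimsner algebra for the ideal $J_\reg$ generated by the $\delta_v$ with $v$ regular, cf.~\cite[Section~2.2]{MSt} and \cite{KM}. We say that $\OO(\DD)$ and $\OO_Y$ are \emph{canonically isomorphic} if they are the same quotient of $\TT_Y$. The quotient relative to an ideal $J$ has kernel $\KK(\mathcal F(Y)J)$, where $\mathcal F(Y)$ is the Fock module \cite[Section~2]{MuS}, and $J$ is the degree zero corner of this kernel. Hence canonical isomorphism means exactly that $J_Y=J_\reg$.

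Let $G_v$ and $G_e$ denote stabilizers, and put
\[
N_e=\{g\in G:ge=e,\ \varphi(g,e)=1\}.
\]
This is the kernel of the homomorphism $\varphi(\cdot,e)\colon G_e\to G_{s(e)}$. It is also the stabilizer of each point $(e,k)$ for the action $g(e,k)=(ge,\varphi(g,e)k)$, so $N_{ge}=gN_eg\inv$. If $S\subseteq\Omega_v$ is finite and $G_v$-invariant, the finite groups among the $N_e$, $e\in S$, generate a finite normal subgroup $M_S$ of $G_v$. This is Dietzmann's lemma: a finite conjugation-invariant set of torsion elements generates a finite group \cite[14.5.7]{Rob}. We write $\lambda_{G_v/N}$ for the quasi-regular representation on $\ell^2(G_v/N)$.

\begin{thm}\label{EP thm}
Suppose that $G_v$ is amenable for every infinite receiver $v$. Then $\OO(E^*\rtimes^\varphi G)$ and $\OO_{Y^\varphi}$ are canonically isomorphic if and only if both of the following hold.
\begin{enumerate}
\item[(a)] For every regular vertex $v$ and every irreducible unitary representation of the finite group $M_{\Omega_v}$, there is $e\in\Omega_v$ such that $N_e$ is finite and fixes a nonzero vector.
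\item[(b)] For every infinite receiver $v$, every $e\in\Omega_v$ such that $N_e$ and the orbit $G_ve$ are finite, and every finite $F\subseteq\Omega_v$, the representation $\lambda_{G_v/N_e}$ is weakly contained in $\bigoplus_{f\in\Omega_v\setminus F}\lambda_{G_v/N_f}$.
\end{enumerate}
Condition \textup{(a)} is necessary even without the amenability assumption.
\end{thm}

Weak containment in families of quasi-regular representations also arises in the study of singular ideals of \'etale groupoids, see \cite{Hum}.

We need two lemmas. Fix a vertex $v$ and write $\Gamma=G_v$ and $\Omega=\Omega_v$. By Green's imprimitivity theorem, $\delta_vB\delta_v=C^*(\Gamma)$. For $S\subseteq\Omega$ let $P_S$ be the projection onto $Y_S=\bigoplus_{e\in S}\xi_eB$. It is compact when $S$ is finite. If $S$ is $\Gamma$-invariant, let $\Lambda_S$ be the left action of $C^*(\Gamma)$ on $Y_S$, and put $I(S)=\ker\Lambda_S$. When $N_e$ is finite, let $z_e=|N_e|\inv\sum_{g\in N_e}u_g$. For finite invariant $S$ put
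\[
z_S=\bigvee\{z_e:e\in S,\ N_e\text{ finite}\}\in\C[M_S].
\]
This projection is invariant under conjugation by $\Gamma$, hence central in $C^*(\Gamma)$. In particular, condition (a) at a regular vertex $v$ says that $z_\Omega=1$.

\begin{lem}\label{kernels}
Let $S\subseteq\Omega$ be $\Gamma$-invariant.
\begin{enumerate}
\item If $S$ is finite and $N_e$ is finite for all $e\in S$, then $I(S)=(1-z_S)C^*(\Gamma)$.
\item Suppose that $S$ is finite and $N_e$ is infinite for all $e\in S$. If $x\in C^*(\Gamma)$ has nonzero image in $C_r^*(\Gamma)$, then $xy\ne0$ for some $y\in I(S)$.
\item If $\Gamma$ is amenable, then $I(S)=\bigcap_{e\in S}\ker\lambda_{\Gamma/N_e}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_e\colon C^*(\Gamma)\to C^*(G_e)$ be the canonical conditional expectation, and let $\kappa_e\colon C^*(G_e)\to C^*(G_e/N_e)$ be the quotient map. The cocycle identifies $G_e/N_e$ with a subgroup of $G_{s(e)}$, and so identifies $C^*(G_e/N_e)$ with a subalgebra of $C^*(G_{s(e)})=\delta_{s(e)}B\delta_{s(e)}$. Checking on group elements gives $\langle\xi_e,a\xi_e\rangle=\kappa_e\Phi_e(a)$ for $a\in C^*(\Gamma)$. Therefore
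\begin{equation}\label{kill}
a\xi_e=0\quad\text{if and only if}\quad\kappa_e\Phi_e(a^*a)=0.
\end{equation}

(i) Since $z_e\xi_e=\xi_e$, we have $z_S\xi_e=\xi_e$ for all $e\in S$, so $1-z_S\in I(S)$. Conversely, let $a\in I(S)$ and $e\in S$. As $\ker\kappa_e=(1-z_e)C^*(G_e)$, it follows from \eqref{kill} that $\Phi_e(z_ea^*az_e)=0$. The expectation $\Phi_e$ is faithful because $G_e$ has finite index in $\Gamma$. So $az_e=0$ for all $e\in S$, and hence $az_S=0$.

(ii) The group $L=\bigcap_{e\in S}G_e$ has finite index in $\Gamma$, so $N_e\cap L$ is infinite for each $e\in S$. The Fourier coefficients of $x$ form a nonzero function in $\ell^2(\Gamma)$, which cannot be invariant under right translation by an infinite subgroup. So, given $e\in S$, there is $m\in N_e\cap L$ such that $x(1-u_m)$ has nonzero image in $C_r^*(\Gamma)$. Repeating this for each edge of $S$ in turn, we get $y=\prod_{e\in S}(1-u_{m_e})$ with $m_e\in N_e\cap L$ and $xy\ne0$. For $e\in S$, every factor of $y$ leaves $\xi_eB$ invariant, and the factor $1-u_{m_e}$ annihilates it. Hence $y\in I(S)$.

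(iii) The group $G_e/N_e$ is amenable, so its canonical trace $\tr$ is faithful on $C^*(G_e/N_e)$. The state $\tr\circ\kappa_e\circ\Phi_e$ restricts to the indicator function of $N_e$ on $\Gamma$. Apply this with $ge$ in place of $e$, and note that $N_{ge}$ is the stabilizer of the coset $gN_e$. By \eqref{kill}, $a\xi_{ge}=0$ if and only if $\lambda_{\Gamma/N_e}(a)$ annihilates the basis vector at $gN_e$. The assertion follows.
\end{proof}

\begin{lem}\label{finite orbit}
Suppose that $\Gamma$ is amenable, and let $O\subseteq\Omega$ be an orbit. If $\Lambda_O$ maps some nonzero ideal $J$ of $C^*(\Gamma)$ injectively into $\KK(Y_O)$, then $O$ is finite and $N_e$ is finite for $e\in O$.
\end{lem}

\begin{proof}
Let $a\in J$ be positive with norm one. The canonical trace of $C^*(\Gamma)$ is faithful, so $\varepsilon=\tr(a)/2>0$. As $\Lambda_O(a)$ is compact, there is a finite $S\subseteq O$ with $\|\Lambda_O(a)-P_S\Lambda_O(a)P_S\|<\varepsilon$.

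Suppose that $O$ is infinite. Neumann's separation lemma \cite{Neu} says that, in an action without finite orbits, any finite set can be translated off any other. So for every $n$ there are $g_1,\dots,g_n\in\Gamma$ such that the sets $g_iS$ are pairwise disjoint. Put $b=\sum_iu_{g_i}au_{g_i}^*\in J$. Since $\Lambda_O(u_g)P_S\Lambda_O(u_g)^*=P_{gS}$, the operator $\Lambda_O(b)$ is within $n\varepsilon$ of a sum of $n$ positive contractions with orthogonal supports. As $\Lambda_O$ is isometric on $J$,
\[
2n\varepsilon=\tr(b)\le\|b\|=\|\Lambda_O(b)\|\le1+n\varepsilon.
\]
This is false for large $n$, so $O$ is finite.

If the groups $N_e$, $e\in O$, were infinite, Lemma~\ref{kernels}(ii) with $x=a$ would give a nonzero element of $J\cap I(O)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EP thm}]
An ideal of $B$ is determined by its corners at the projections $\delta_v$, so we may work at one vertex $v$, with the notation above. The corner $\delta_vJ_\reg\delta_v$ is $C^*(\Gamma)$ if $v$ is regular and zero otherwise. The corner $J_v=\delta_vJ_Y\delta_v$ is the largest ideal of $C^*(\Gamma)$ that $\Lambda_\Omega$ maps injectively into $\KK(Y_\Omega)$. Indeed, $J_v$ has this property, and any ideal of the corner with this property generates an ideal of $B$ acting compactly and injectively on $Y$. If $v$ is a source, both corners are zero.

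\emph{Regular vertices.} Here $P_\Omega$ is compact, so $J_v=C^*(\Gamma)$ if and only if $I(\Omega)=0$. Let $S\subseteq\Omega$ be the set of edges with $N_e$ finite, so that $z_S=z_\Omega$. If $z_\Omega=1$, then $I(\Omega)\subseteq I(S)=0$ by Lemma~\ref{kernels}(i). Otherwise $x=1-z_\Omega$ is a nonzero element of $\C[\Gamma]\cap I(S)$. Lemma~\ref{kernels}(ii) gives $y\in I(\Omega\setminus S)$ with $xy\ne0$, and $xy\in I(\Omega)$. Thus the corners agree if and only if (a) holds at $v$. Amenability has not been used here.

\emph{Infinite receivers.} The equivalence class of $\lambda_{\Gamma/N_f}$ depends only on the orbit of $f$. So by Lemma~\ref{kernels}(iii), condition (b) at $v$ says that
\begin{equation}\label{b}
I(\Omega\setminus F)\subseteq I(O)
\end{equation}
for every finite invariant set $F\subseteq\Omega$ and every finite orbit $O\subseteq\Omega$ whose groups $N_e$ are finite. We must show that this is equivalent to $J_v=0$.

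Suppose that \eqref{b} fails for some $F$ and $O$. By Lemma~\ref{kernels}(i) the ideal $J=z_OI(\Omega\setminus F)$ is nonzero, and $\Lambda_O$ is injective on it. For $a\in J$ the operator $\Lambda_\Omega(a)=\Lambda_\Omega(a)P_F$ is compact. Hence $0\ne J\subseteq J_v$.

Conversely, suppose that $J_v\ne0$, and let $a\in J_v$ be positive with norm one. Since $\Lambda_\Omega(a)$ is compact, $\|\Lambda_O(a)\|\le\frac12$ for all orbits $O$ except finitely many, say $O_1,\dots,O_n$. The nonzero element $(a-\frac12)_+$ generates an ideal $J\subseteq J_v$ that is annihilated by $\Lambda_O$ for all the other orbits. For $i=1,\dots,n$ in turn, replace $J$ by $J\cap I(O_i)$ if this intersection is nonzero. We end with a nonzero ideal $J\subseteq J_v$ on which every $\Lambda_O$ is either zero or injective.

Let $F$ be the union of the orbits on which $J$ acts injectively. There are at most $n$ of them, and at least one because $\Lambda_\Omega$ is injective on $J_v$. By Lemma~\ref{finite orbit} each of them is finite and has finite groups $N_e$. Thus $F$ is finite, and $J\subseteq I(\Omega\setminus F)$. But $J\not\subseteq I(O)$ for an orbit $O\subseteq F$, so \eqref{b} fails.
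\end{proof}

\begin{cor}\label{special}
Let $(E,G,\varphi)$ be an Exel-Pardo system.
\begin{enumerate}
\item If every $N_e$ is trivial and every infinite receiver has an amenable stabilizer, then $\OO(\DD)$ and $\OO_Y$ are canonically isomorphic.
\item If $E$ is row-finite and $G$ is torsion-free, they are canonically isomorphic if and only if each regular vertex receives an edge with $N_e$ trivial.
\item Let $G=\Z$, and write $N_e=n_e\Z$ with $n_e\ge0$. They are canonically isomorphic if and only if each regular vertex receives an edge with $n_e=0$, and there is no infinite receiver $v$ for which $\{n_e:e\in\Omega_v\}$ is bounded and $\{e\in\Omega_v:n_e=0\}$ is finite and nonempty.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii), and the condition on regular vertices in (iii), are immediate from Theorem~\ref{EP thm}. For (iii), let $v$ be an infinite receiver. Condition (b) holds at $v$ if the invariant set $\{e\in\Omega_v:n_e=0\}$ is empty or infinite. If this set is finite and nonempty, then $G_v=d\Z$ with $d\ge1$. In that case (b) says that the roots of unity of orders dividing some $n_f/d$, $f\notin F$, are dense in the circle for every finite $F$ containing the set. This happens exactly when the $n_f$ are unbounded.
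\end{proof}

\begin{ex}
Let $E$ have one vertex and $n$ loops, where $2\le n<\infty$. Let $G=\{1,g\}$ act trivially, with $\varphi(g,e)=1$ for every edge $e$. Then $N_e=G$, so (a) fails. In a covariant representation $U_gT_e=T_e$ and $\sum_eT_eT_e^*=1$, whence $U_g=1$. So $\OO(\DD)$ is the Cuntz algebra $\OO_n$. As $J_Y\subseteq J_\reg=B$, it is a quotient of $\OO_Y$. The kernel contains $1-u_g$, which is nonzero because $B$ embeds in $\OO_Y$ \cite[Proposition~4.11]{Kat}. Thus $\OO_Y$ is not simple, and the two algebras are not even abstractly isomorphic.

The isomorphism in \cite[Corollary~6.8]{BKQS} therefore requires either condition (a) or the use of $J_\reg$ in place of $J_Y$. That the left action need not be faithful was already noted in \cite[Section~2.2]{MSt}. When $\varphi(g,e)=g$, every $N_e$ is trivial, so the Hao-Ng isomorphism for row-finite graphs obtained in \cite{BKQS} is unaffected.
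\end{ex}

\begin{rem}
The amenability hypothesis in Theorem~\ref{EP thm} cannot be dropped. Let $G$ be nonamenable, let $E$ have one vertex and edge set $G\sqcup\{*\}$, and let $G$ act by translation on $G$ and fix $*$, with $\varphi(g,e)=g$. All $N_e$ are trivial, so (a) and (b) hold. The left action on $Y=(\ell^2(G)\oplus\C)\otimes C^*(G)$ is $u_g\mapsto(\lambda_g\oplus1)\otimes u_g$. It is injective on the second summand, and by Fell's absorption principle the ideal $\ker\lambda$ acts as zero on the first. Hence $J_Y\supseteq\ker\lambda\ne0=J_\reg$. This is an instance of the failure of the full Hao-Ng isomorphism for $\OO_\infty$, which is due to Dor-On and Thompson \cite[Theorem~A]{DT}; see also \cite{MSu}. Finding a criterion for $J_v=0$ at infinite receivers with nonamenable stabilizers is left open.
\end{rem}

\end{document}
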